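\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks]{hyperref}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Fitt}{\mathrm{Fitt}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Tam}{\mathrm{Tam}}
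\newcommand{\wdel}{\widetilde{\delta}}
\newcommand{\kn}{\widetilde{\boldsymbol{\delta}}}

\begin{document}
\title[Selmer groups and determinants]{The structure of Selmer groups of elliptic curves via determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of C.-H. Kim's theorem on the non-triviality of Kato's Kolyvagin system and the description of Selmer groups of elliptic curves by modular symbols. It rests on two facts:
\begin{itemize}
\item Kato's class is an integral multiple of a vector of minors. After a tame deformation, this is Cramer's rule.
\item Every Kurihara number is a leading coefficient of the resulting determinant.
\end{itemize}
We use neither the theory of Kolyvagin systems nor any Euler system bound, and we impose no condition on Tamagawa factors or on local $p$-torsion.
\end{abstract}
\maketitle

\section{Introduction}
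\subsection{Overview}
\subsubsection{}
The Birch and Swinnerton-Dyer conjecture expresses the rank of an elliptic curve and the order of its Tate--Shafarevich group through its $L$-function. Kurihara \cite{Kur14} discovered that certain sums of modular symbols carry finer information: they determine the $p$-primary Selmer group up to isomorphism. Kim proved this in the following generality, and our aim is to simplify the proof.

\begin{thm}[{\cite[Thm.~1.1]{Kim}}] \label{thm:main}
Let $E/\Q$ be an elliptic curve with semi-stable reduction at a prime $p\geq 5$, and suppose that the Galois representation $\overline\rho$ on $E[p]$ is surjective. Assume that the Iwasawa main conjecture holds after inverting $p$, or that $\ord_{s=1}L(E,s)\leq 1$. Then
\begin{enumerate}
\item Kato's Kolyvagin system is non-trivial, and
\item some Kurihara number is non-zero, and all the conclusions of Theorem~\ref{thm:structure} hold.
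\end{enumerate}
\end{thm}

\subsubsection{}
The Galois cohomology of the Tate module over an abelian $p$-extension is computed by one matrix $M$ with $h$ rows and $h+1$ columns. Its kernel contains Kato's class $z$, and also the vector $b$ of signed maximal minors. The proof has three steps.
\begin{enumerate}
\item[(A)] Up to the Euler factors at bad primes, $z$ is an integral multiple of $b$ (\S\ref{sec:cramer}). If the minors have no common factor, this is Cramer's rule. We remove their common factor by deforming $M$ along tame characters. The class $z$ survives the deformation because it belongs to an Euler system.
\item[(B)] The explicit reciprocity law adds a row to $M$. Expanding the determinant of this square matrix gives a formula for every Kurihara number (\S\ref{sec:det}).
\item[(C)] An elementary choice of primes makes the valuation in this formula as small as possible (\S\ref{sec:structure}).
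\end{enumerate}
The ratio $\xi$ of the two vectors over the cyclotomic $\Z_p$-extension measures the failure of the main conjecture. The hypotheses of Theorem~\ref{thm:main} enter only through its constant term:
\[
\xymatrix@R=1.4em{
\textrm{main conjecture inverting $p$} \ar@{=>}[r] & \xi(0)\neq 0 \ar@{=>}[d]^-{\textrm{ Thm.~\ref{thm:formula}}} & \textrm{analytic rank $\leq 1$} \ar@{=>}[l] \\
& \textrm{(1) and (2).} &
}
\]

\subsection{Kato's Kolyvagin system and the Iwasawa main conjecture}
\subsubsection{}
Throughout, $E/\Q$ has conductor $N$, we have $p\geq5$, $\overline\rho$ is surjective, and the Manin constant is prime to $p$. The last condition is automatic in Theorem~\ref{thm:main} \cite[Cor.~4.1]{Maz78}. Except in that theorem, the reduction at $p$ is arbitrary. Write $T=T_pE$, $\Sel=\Sel(\Q,E[p^\infty])$, and $\Tam=\prod_{v\mid N}c_v$ for the product of the Tamagawa factors. By Serre's lemma \cite[IV.3.4]{Ser68}, the Galois action on $T$ has image $\mathrm{GL}_2(\Z_p)$.

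\subsubsection{}
Let $\cN_k$ consist of the square-free products of primes $\ell\nmid Np$ with $\ell\equiv1$ and $a_\ell\equiv \ell+1 \pmod{p^k}$. For $n\in\cN_1$, let $\nu(n)$ be the number of its prime factors, and put $I_n=\sum_{\ell\mid n}(\ell-1,a_\ell-\ell-1)\subseteq\Z_p$. Fix a primitive root $\eta_\ell$ for each prime $\ell$, and let $\sigma_a$ denote $\zeta\mapsto\zeta^a$.

As in \cite[\S2.3]{Kim}, \textbf{Kato's Kolyvagin system} is the family of classes $\kappa_n\in \rH^1(\Q,T/I_nT)$ restricting to $\mathcal D_n z_{\Q(\zeta_n)}$. Here $(z_F)_F$ is Kato's Euler system, and $\mathcal D_n=\prod_{\ell\mid n}\sum_{i=1}^{\ell-2}i\sigma_{\eta_\ell}^i$ with $\sigma_{\eta_\ell}\in\Gal(\Q(\zeta_\ell)/\Q)$.

\subsubsection{}
Let $\Q_\infty$ be the cyclotomic $\Z_p$-extension, $\Lambda=\Z_p[[X]]$ its Iwasawa algebra, $z_1\in\rH^1_{\mathrm{Iw}}(\Q,T)$ Kato's class over $\Q_\infty$, and $\Sel_0$ the fine Selmer group. The \textbf{Iwasawa main conjecture} is the case $\xi=1$ of the equality
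\begin{equation}\label{eqn:xi}
\mathrm{char}_\Lambda\bigl(\rH^1_{\mathrm{Iw}}(\Q,T)/\Lambda z_1\bigr)=\xi\cdot\mathrm{char}_\Lambda\bigl(\Sel_0(\Q_\infty,E[p^\infty])^\vee\bigr).
\end{equation}

\subsection{The structure of Selmer groups and Kurihara numbers}
\subsubsection{}
Let $f$ be the newform of $E$ and $\Omega_E^+$ the real N\'eron period. Under our hypotheses the modular symbols $[x]^+=\mathrm{Re}\bigl(2\pi\int_0^\infty f(x+iy)\,dy\bigr)/\Omega_E^+$ lie in $\Z_{(p)}$. The \textbf{Kurihara number} at $n\in\cN_1$ is
\[
\wdel_n=\sum_{a\in(\Z/n\Z)^\times}[a/n]^+\prod_{\ell\mid n}\log_{\eta_\ell}(a)\in\Z_p/I_n .
\]
Let $\ord(\kn)$ be the least $\nu(n)$ with $\wdel_n\neq0$. Let $\partial^{(i)}$ be the least valuation of a $\wdel_n$ with $\nu(n)=i$, where $0$ has valuation $\infty$, and put $\partial^{(\infty)}=\min_i\partial^{(i)}$.

\begin{thm}[{\cite[Thm.~1.8]{Kim}}] \label{thm:structure}
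Suppose that $r=\ord(\kn)$ is finite. Then
\[
\Sel\simeq(\Q_p/\Z_p)^{\oplus r}\oplus\bigoplus_{j\geq1}(\Z/p^{e_j})^{\oplus2},\qquad 2e_j=\partial^{(r+2j-2)}-\partial^{(r+2j)}.
\]
For $i\geq r$ with $i\equiv r\pmod 2$ we have $\Fitt_i(\Sel^\vee)=p^{\partial^{(i)}-\partial^{(\infty)}}\Z_p$. In particular, the finite part has length $\partial^{(r)}-\partial^{(\infty)}$. If $\Sha(E/\Q)[p^\infty]$ is finite, then it is isomorphic to the finite part, and $E(\Q)$ has rank $r$.
\end{thm}

\subsubsection{}
We deduce both theorems in \S\ref{subsec:end} from the following statement, which has no non-vanishing hypothesis.

\begin{thm}\label{thm:formula}
\begin{enumerate}
\item There is $\xi\in\Lambda$ satisfying \eqref{eqn:xi}. Put $c=\xi(0)\cdot\Tam$.
\item For every $n\in\cN_1$, the number $\wdel_n$ lies in the image of $c\cdot\Fitt_{\nu(n)}(\Sel^\vee)$ in $\Z_p/I_n$.
\item The elementary divisors of the finite part of $\Sel$ come in equal pairs. If $i-\mathrm{cork}\,\Sel$ is even and non-negative, then for every large $k$ there is $n\in\cN_k$ with $\nu(n)=i$ such that $\wdel_n$ generates $c\cdot\Fitt_i(\Sel^\vee)$ modulo $p^k$.
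\end{enumerate}
\end{thm}
\begin{proof}
The three parts are proved in \S\ref{sec:cramer}, \S\ref{sec:det} and \S\ref{sec:structure}, respectively.
\end{proof}

Part (1) is Kato's divisibility \cite[Thm.~12.5]{Kat04}. Parts (2) and (3) give $\partial^{(\infty)}=\ord_p\xi(0)+\ord_p\Tam$. So they also recover the theorem of Castella--Sano \cite{CS}, extending \cite{BCGS}, that the main conjecture is equivalent to $\partial^{(\infty)}=\ord_p\Tam$.

\subsection{Comparison with related results}
\subsubsection{Earlier proofs}
Kurihara \cite{Kur14} obtained the structure theorem from a relation matrix, under hypotheses that include the main conjecture, $\mu=0$ and the non-degeneracy of the $p$-adic height. Kim's proof starts from the theory of Mazur--Rubin \cite{MR04}: the finite-singular relation, the rigidity of Kolyvagin systems, the structure of $p$-strict Selmer groups, and the specialization of $\Lambda$-adic Kolyvagin systems. It adds a dual exponential map with torsion coefficients, Flach's pairing and the functional equation. The later treatments in \cite{Kim25}, \cite{Ang} and \cite{KS} are also based on Kolyvagin systems.

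None of these ingredients is used below. We need Kato's classes with their reciprocity law, Rohrlich's non-vanishing theorem, Chebotarev's theorem, and standard facts on Galois cohomology and on elliptic curves over local fields. In analytic rank one we quote \cite{BDV22}, as Kim does.

The determinant also treats all $n\in\cN_1$ at once. The reciprocity law in \cite[Thm.~3.11]{Kim} computes only a $p$-power multiple of $\wdel_n$ in the presence of local $p$-torsion, and the theory in \cite{MR04} requires $T/(\Fr_\ell-1)T$ to be cyclic. Neither restriction arises in Theorem~\ref{thm:formula}.(2).

\subsubsection{Sources of the method}
The statement proved in step (A) is known. The determinantal Euler system is due to Burns--Sano \cite{BS21}. Bullach--Burns \cite{BB} and Sakamoto--Kurihara \cite{SK} show that Kato's system is a multiple of it, using equivariant Kolyvagin systems. Bullach--Honnor \cite{BH} apply this to Mazur--Tate elements, and theirs is the closest work to step (B). Our contribution is the direct proof of (A) and the expansion \eqref{eqn:expansion}.

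In (A), the limit over auxiliary primes is Taylor--Wiles patching \cite{TW95}, and Lemma~\ref{lem:height} is a tame form of the expression of a height pairing by local terms \cite{Nek93}. For class groups, Gras \cite{Gra23} proposed replacing Kolyvagin primes by inert primes, subject to a capitulation conjecture. The change of norm relations in Lemma~\ref{lem:erl} follows \cite[\S9.6]{Rub00}, and the splitting in Lemma~\ref{lem:step} follows Howard \cite{How06}.

\section{Kato's Euler system and matrices}\label{sec:prelim}
We write $\doteq$ for equality up to a unit. Infinite places play no role because $p$ is odd.

\subsection{Kato's classes}
Call $n$ \textbf{admissible} if it is a square-free product of primes $\ell\nmid N$ with $\ell\equiv1\pmod p$. Let $F_n$ be the maximal $p$-extension of $\Q$ in $\Q(\zeta_n)$. Put $\Delta_n=\Gal(F_n/\Q)=\prod_{\ell\mid n}\Delta_\ell$ and $\Lambda_n=\Lambda[\Delta_n]$. The ring $\Lambda_n$ is reduced, local and Cohen--Macaulay. Write $1+X_\ell$ for the generator $\sigma_{\eta_\ell}$ of $\Delta_\ell$, and $\psi_\ell$ for the additive character of $\Delta_\ell$ sending it to $1$.

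Let $S$ be the set of primes dividing $Npn$, $G_S$ the Galois group with ramification restricted to $S\cup\{\infty\}$, and $G_v$ a decomposition group at $v$. Galois acts on $\Lambda_n$-modules through the inverse of the tautological character. Put
\[
P_v=v-a_v\sigma_v^{-1}+\sigma_v^{-2}\quad(v\nmid N),\qquad P_v=v-a_v\sigma_v^{-1}\quad(v\mid N).
\]
Here $\sigma_v\in\Gal(F_n\Q_\infty/\Q)$ is the Frobenius at $v\neq p$, taken with trivial $\Delta_v$-component if $v\mid n$. The element $P_p$ is used only in $\Z_p[\Delta_n]$.

\begin{thm}[Kato, Rohrlich]\label{thm:kato}
Kato's Euler system gives classes $z_n\in\rH^1(G_S,T\otimes\Lambda_n)$, for admissible $n$, with the following properties.
\begin{enumerate}
\item The image of $z_{n\ell}$ over $\Lambda_n$ is $\ell^{-1}P_\ell z_n$.
\item For every character $\chi$ of $\Delta_n$, the image $z_{F_n}\in\rH^1(F_n,T)$ of $z_n$ satisfies
\[
\sum_{\sigma\in\Delta_n}\chi(\sigma)\,\sigma\exp^*(z_{F_n})=L_{(np)}(E,\chi,1)/\Omega_E^+,
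\]
where $\exp^*$ is normalized by the N\'eron differential and the Euler factors at $np$ are omitted.
\item The class $z_n$ is non-zero at every minimal prime of $\Lambda_n$.
\end{enumerate}
\end{thm}
\begin{proof}
See \cite[Thms.~9.7, 12.5.(1), 12.6]{Kat04}. For this normalization, which is the one in \cite{Kim}, see \cite[Thm.~6.1]{Kat21}, \cite[App.~A]{KN20} and \cite[\S2]{BH}. Part (3) follows from the analogue of (2) for the layers of $F_n\Q_\infty$ and the non-vanishing of almost all the corresponding twisted $L$-values \cite{Roh84,Roh88}.
\end{proof}

\subsection{Second cohomology}\label{subsec:h2}
Since $E[p]$ is irreducible, global and local duality give a surjection
\begin{equation}\label{eqn:h2}
\rH^2(G_S,T\otimes\Lambda_n)\twoheadrightarrow\bigoplus_{v\in S}\rH^2(\Q_v,T\otimes\Lambda_n)=\bigoplus_{v\in S}\bigl(T(-1)\otimes\Lambda_n\bigr)_{G_v}.
\end{equation}
For $n=1$ its kernel is $\Sel_0(\Q_\infty,E[p^\infty])^\vee$. We record three properties of the local terms.
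\begin{itemize}
\item Each is finitely generated over $\Z_p$, since $v$ is finitely decomposed in $\Q_\infty$.
\item For $v\mid N$ with $v\neq p$, it becomes $\Lambda_n[1/p]/(P_v)$ after inverting $p$.
\item For $v=p$ it is finite. Indeed, it is dual to the $p$-power torsion of $E$ over the completions of $F_n\Q_\infty$. This torsion is finite by \cite{Ima75} if the reduction is potentially good. Otherwise it is finite by the Tate uniformization, as no quadratic extension of these fields contains $\mu_p$.
\end{itemize}

\subsection{The vector of minors}\label{subsec:minors}
The complex $C_n=\RG(G_S,T\otimes\Lambda_n)$ and its local analogues are perfect and commute with derived base change \cite[Prop.~1.6.5]{FK06}. The cohomology of $G_S$ on $E[p]$ lies in degrees $1$ and $2$, with $\dim\rH^1-\dim\rH^2=1$. Hence
\[
C_n\simeq\bigl[\Lambda_n^{h+1}\xrightarrow{\ M\ }\Lambda_n^h\bigr]\qquad\text{in degrees $1$ and $2$.}
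\]
Define the column vector $b=b_n$ by $ub=\det\binom{u}{M}$ for all row vectors $u$. It lies in $\ker M=\rH^1(C_n)$, and up to a unit this class is independent of the choice of $M$. Over any commutative ring, Cramer's rule gives
\begin{equation}\label{eqn:cramer}
(ub)\,z=(uz)\,b\qquad\text{whenever } Mz=0.
\end{equation}

Suppose that $C'\to C\to C''$ is an exact triangle of two-term complexes in these degrees, and that $C''$ is given by a square matrix $\Theta$. Then $C$ is given by a block triangular matrix, so
\begin{equation}\label{eqn:triangle}
b(C)\doteq\det\Theta\cdot b(C').
\end{equation}
Adding a prime $\ell$ to $S$ gives such a triangle, with $\Theta=\Fr_\ell-1$ acting on $T(-1)\otimes\Lambda_n$. Its determinant is $\ell^{-1}P_\ell$. Thus the $b_n$ satisfy the relations of Theorem~\ref{thm:kato}.(1) up to units.

\section{Kato's classes and minors: Proof of Theorem \ref{thm:formula}.(1)}\label{sec:cramer}
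This section carries out step (A). Put $\Pi=\prod_{v\mid N,\,v\neq p}P_v$.

\begin{thm}\label{thm:cramer}
For every admissible $n$ there is a unique $\xi_n\in\Lambda_n$ with $\Pi z_n=\xi_nb_n$. The element $\xi=\xi_1$ satisfies \eqref{eqn:xi}, and the image of $\xi_n$ in $\Lambda$ is a unit multiple of $\xi$.
\end{thm}

\subsection{Reductions}
\subsubsection{}
It suffices to prove that
\begin{equation}\label{eqn:local}
\Pi z_n\in\Lambda_{n,\fP}\cdot b_n\qquad\text{for every height one prime $\fP$ of $\Lambda_n$.}
\end{equation}
Indeed, $b_n$ is then non-zero at every minimal prime by Theorem~\ref{thm:kato}.(3). So $\xi_n$ exists uniquely in the total ring of fractions, and it lies in $\Lambda_n$ because $\Lambda_n$ is Cohen--Macaulay. The claim on its image follows from the norm relations for $z_n$ and $b_n$.

Over the factorial ring $\Lambda$, the module $\ker M$ is generated by $b_1/g$, where $g$ is the greatest common divisor of the minors. This $g$ generates $\mathrm{char}_\Lambda\rH^2(C_1)$, which equals $\Pi\cdot\mathrm{char}_\Lambda(\Sel_0^\vee)$ by \S\ref{subsec:h2}. This gives \eqref{eqn:xi}.

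\subsubsection{}
Fix $\fP$. Put $\cO=\Lambda_n/\fP$, $\K=\mathrm{Frac}(\cO)$, $V=T\otimes\K$ and $V^*=\mathrm{Hom}(V,\K(1))$. Let $S_0$ be the set of $v\in S$ with $\rH^2(\Q_v,V)\neq0$.

If $p\in\fP$, then $S_0$ is empty by \S\ref{subsec:h2}. If $p\notin\fP$, then $\Delta_n$ acts on $\Lambda_{n,\fP}$ through a character, and by the norm relations we may replace $n$ by its conductor. Inertia at each $\ell\mid n$ then acts on $V$ by a non-trivial character. So $S_0$ consists of the multiplicative primes $v\neq p$ with $\sigma_v=a_v/v$ in $\K$.

We impose the strict condition at these primes. For admissible multiples $m$ of $n$, let $C'_m$ be the mapping fibre of
\[
C_m\to\bigoplus_{v\in S_0}\RG(\Q_v,T\otimes\Lambda_m).
\]
By \eqref{eqn:h2} and the local Euler characteristic formula, $C'_m$ is again given by a matrix with one more column than rows.

Let $v\in S_0$. As $\sigma_v$ has infinite order, the local $\rH^0$ vanishes and the local $\rH^1$ is unramified \cite[App.~B.3]{Rub00}. The latter is therefore $\Lambda_m/(\sigma_v-a_vv)$. Hence
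\[
z'_m=\prod_{v\in S_0}(\sigma_v-a_vv)\cdot z_m
\]
lies in the submodule $\rH^1(C'_m)$ of $\rH^1(C_m)$. We have $\sigma_v-a_vv\notin\fP$. So over the discrete valuation ring $\Lambda_{n,\fP}$, the local complex at $v$ is given by the matrix $(P_v)$ in degrees $1$ and $2$.

Let $M'$ be a matrix for $C'_n$ with entries in the maximal ideal, and $b'$ its vector of minors. By \eqref{eqn:triangle}, assertion \eqref{eqn:local} follows from
\begin{equation}\label{eqn:goal}
z'_n\in\Lambda_{n,\fP}\cdot b'.
\end{equation}

\subsection{First-order deformations}
\subsubsection{}
Let $t=\dim_\K\rH^2(C'_n\otimes\K)$. If $t=0$, some coordinate of $b'$ is a unit at $\fP$, and \eqref{eqn:goal} follows from \eqref{eqn:cramer}. Assume $t\geq1$.

The space $\mathcal X=\rH^1(C'_n\otimes\K)$ has dimension $t+1$. It consists of the classes in $\rH^1(G_S,V)$ that vanish at $S_0$. Let $\mathcal Y$ consist of the classes in $\rH^1(G_S,V^*)$ that vanish at $S\smallsetminus S_0$.

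Poitou--Tate duality identifies $\mathcal Y$ with the dual of $\rH^2(C'_n\otimes\K)$, as follows (see \cite[I.4]{Mil06} and \cite[\S6.3]{Nek06}). A class in $\rH^2$ is a $2$-cocycle $a$ together with cochains $a_v$ such that $da_v=a|_{G_v}$ for $v\in S_0$. Given a cocycle $y$ with class in $\mathcal Y$, write $y|_{G_v}=dy_v$ for $v\in S\smallsetminus S_0$, and write $a\cup y=d\epsilon$. The functional attached to $y$ is
\begin{equation}\label{eqn:pt}
f_y(a)=\sum_{v\in S_0}\inv_v(a_v\cup y-\epsilon)+\sum_{v\in S\smallsetminus S_0}\inv_v(a\cup y_v-\epsilon).
\end{equation}

Fix cocycles representing bases of $\mathcal X$ and $\mathcal Y$. For basis elements $x$ and $y$, the class of $x\cup y$ in $\rH^2(G_S,\K(1))$ is locally trivial. It is therefore trivial, as $\Q$ has class number one. Choose a cochain $w$ with $dw=x\cup y$. After scaling the bases, all the $x$, $y$, $w$ and the local trivializations are defined over $\cO$. Then \eqref{eqn:pt} defines compatible functionals over $\cO$ and over each $\cO/p^k$.

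Fix a generator of $\Z_p(1)$. For $g\in G_S$ acting as $-1$ on $E[p]$, put
\[
\beta_{x,y}(g)=w(g)+\bigl\langle x(g),\,g(g-1)^{-1}y(g)\bigr\rangle\in\cO .
\]
This is continuous in $g$. We extend $w$ and $\beta$ bilinearly in $(x,y)$ over $\overline\K$.

\subsubsection{}
Call a prime $q\notin S$ \textbf{auxiliary of level $k$} if $q\equiv1\pmod{p^k}$, every $v\in S$ is a $p^k$-th power modulo $q$, and $\Fr_q=-1$ on $E[p]$.

For such a prime $P_q$ is a unit, so adding $q$ to $S$ does not change $C'_n$. It does not change $f_y$ either, if we take $y_q=(\Fr_q-1)^{-1}y(\Fr_q)$. Moreover, $\psi_q$ modulo $p^k$ vanishes on $G_v$ for all $v\in S$. So $a=\psi_q\cup x$, with $a_v=0$, defines a class in $\rH^2(C'_n\otimes\cO/p^k)$.

\begin{lem}\label{lem:height}
There is $u\in\Z_p^\times$ such that $f_y(\psi_q\cup x)\equiv u\,\beta_{x,y}(\Fr_q)\pmod{p^k}$ for all basis elements $x$ and $y$.
\end{lem}
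\begin{proof}
Take $\epsilon=-\psi_q\cup w$ in \eqref{eqn:pt}. The terms at $S$ vanish, which leaves $\inv_q\bigl(\psi_q\cup(x\cup y_q+w)\bigr)$. On $G_q$, the cocycle $x\cup y_q+w$ is an unramified homomorphism modulo $p^k$, and its value at $\Fr_q$ is $\beta_{x,y}(\Fr_q)$. Since $\psi_q$ is totally ramified, it pairs to a unit with an unramified surjection $G_q\to\mu_{p^k}$.
\end{proof}

\subsubsection{}
Let $\mathcal G\subseteq G_S$ be the subgroup fixing $F_n$, $\mu_{p^\infty}$ and all $p$-power roots of the primes in $S$. These generate a solvable extension and $\mathrm{SL}_2(\Z_p)$ is perfect, so $\mathcal G$ maps onto $\mathrm{SL}_2(\Z_p)$. Let $\mathcal G^{\pm}\subseteq\mathcal G$ be the set of elements acting as $\pm1$ on $T$.

\begin{lem}\label{lem:commutator}
If $x\in\mathcal X\otimes\overline\K$ and $y\in\mathcal Y\otimes\overline\K$ are non-zero, then $\beta_{x,y}$ does not vanish identically on $\mathcal G^-$.
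\end{lem}
\begin{proof}
Fix $g\in\mathcal G^-$. It is central in $G_S/\mathcal G^+$ and acts as $-1$ on $V$ and $V^*$. By inflation-restriction, $x$ and $y$ restrict to non-zero homomorphisms on $\mathcal G^+$. For $u,u'\in\mathcal G^+$, the relation $dw=x\cup y$ gives
\begin{equation}\label{eqn:commutator}
\beta_{x,y}(u'ug)-\beta_{x,y}(uu'g)=w(u'u)-w(uu')=\langle x(u),y(u')\rangle-\langle x(u'),y(u)\rangle .
\end{equation}

As $\mathcal G$-modules over $\overline\K$, both $V$ and $V^*$ are the irreducible module $T\otimes\overline\K$, and $\langle\ ,\ \rangle$ is the Weil pairing. The span of the pairs $(x(u),y(u))$ is $\mathcal G$-stable and projects onto both factors. By Schur's lemma it contains the graph of a scalar $\mu\neq0$. The right side of \eqref{eqn:commutator} is a bilinear form in these pairs. On $(e,\mu e)$ and $(e',\mu e')$ it takes the value $2\mu\langle e,e'\rangle$, so it is not identically zero.
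\end{proof}

Regard $\beta(g)$ as a $t\times(t+1)$ matrix. Choose $g_1,\dots,g_d\in\mathcal G^-$ such that the $\beta(g_i)$ span the same $\K$-vector space as $\beta(\mathcal G^-)$, and put $B(Y)=\sum_iY_i\,\beta(g_i)$. By Lemma~\ref{lem:commutator}, for each row vector $y\neq0$ the equation $yB(Y)=0$ imposes $t+1$ independent linear conditions on $Y\in\overline\K{}^d$. Since $y$ varies in $\mathbb P^{t-1}$,
\begin{equation}\label{eqn:codim}
\text{the common zeros of the maximal minors of $B(Y)$ have codimension $\geq2$.}
\end{equation}

\subsection{Proof of Theorem \ref{thm:cramer}}
\subsubsection{}
By Chebotarev's theorem, we can choose for each $k$ distinct auxiliary primes $q_1,\dots,q_d$ of level $k$ such that $\Fr_{q_i}\to g_i$ in $G_S$ as $k\to\infty$. Put $m=nq_1\cdots q_d$. The map $Y_i\mapsto X_{q_i}$ presents $\Lambda_m$ as a quotient of the compact ring $R=\Lambda_n[[Y_1,\dots,Y_d]]$, and the kernels tend to $0$ as $k\to\infty$.

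Since $C'_m\otimes^{\mathbb L}\Lambda_n\simeq C'_n$, the complex $C'_m$ is given by a matrix lifting $M'$. Its kernel contains $z'_m$, which lifts a unit multiple of $z'_n$. Lift this matrix and this vector to $R$, and pass to a convergent subsequence. We obtain $\widetilde M$ and $\widetilde z$ over $R$ with
\[
\widetilde M\,\widetilde z=0,\qquad \widetilde M|_{Y=0}=M',\qquad \widetilde z\,|_{Y=0}\doteq z'_n .
\]

At level $k$, the coefficient of $Y_i$ in the matrix induces the connecting map $\rH^1\to\rH^2$ for the deformation over $(\cO/p^k)[Y_i]/(Y_i^2)$. This map is $x\mapsto-\psi_{q_i}\cup x$. By Lemma~\ref{lem:height} and continuity, the coefficient of $Y_i$ in $\widetilde M$ therefore induces a unit multiple of $\beta(g_i)$ from the kernel to the cokernel of $M'\otimes\K$. We absorb the units into the $Y_i$.

\subsubsection{}
Let $R'$ be the localization of $R$ at $(\fP,Y_1,\dots,Y_d)$. It is Cohen--Macaulay of dimension $d+1$, and $R'/\fP R'$ is regular with graded ring $\K[Y_1,\dots,Y_d]$. Over this quotient, row and column operations turn $\widetilde M$ into the direct sum of an identity matrix and a matrix congruent to $B(Y)$ modulo $(Y)^2$.

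Let $\widetilde b$ be the vector of minors of $\widetilde M$, and $\mathfrak b\subseteq R'$ the ideal generated by its coordinates. Taking initial forms, \eqref{eqn:codim} gives $\dim R'/(\fP,\mathfrak b)\leq d-2$. Hence $\dim R'/\mathfrak b\leq d-1$, so $\mathfrak b$ contains a regular sequence $u\widetilde b,\ u'\widetilde b$.

By \eqref{eqn:cramer} we have $(u\widetilde b)(u'\widetilde z)=(u\widetilde z)(u'\widetilde b)$, so $u\widetilde b$ divides $u\widetilde z$. Cancelling $u\widetilde b$ in \eqref{eqn:cramer} gives $\widetilde z\in R'\,\widetilde b$. Setting $Y=0$ proves \eqref{eqn:goal}. \qed

\section{Kurihara numbers as determinants: Proof of Theorem \ref{thm:formula}.(2)}\label{sec:det}
Fix $k\geq1$ and $n\in\cN_k$. Put $s=\nu(n)$, $F=F_n$, $F_v=F\otimes\Q_v$, $A=\Z_p[\Delta_n]$ and $W=\Q_p/\Z_p$. A bar on an element, matrix, module or complex denotes reduction modulo the augmentation ideal $\fa$ of $A$.

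Let $J\subseteq A$ be generated by $p^k$ and the $X_\ell^2$. It contains $\fa^{s+1}$ and the norm element $\mathrm{Nm}_\ell$ of each $\Delta_\ell$. The ring $A/J$ is free over $\Z/p^k$ on the monomials $X_d=\prod_{\ell\mid d}X_\ell$ for $d\mid n$. Since $\sigma_a=\prod_\ell(1+X_\ell)^{\log_{\eta_\ell}a}$, the coefficient of $X_n$ in the Mazur--Tate element $\theta_n=\sum_a[a/n]^+\sigma_a$ is $\wdel_n$ modulo $p^k$.

\subsection{The extra row}
Let $E_1$ denote the kernel of reduction. The logarithm identifies $E_1(F_p)$ with $p\,\cO_F\otimes\Z_p$. So $E_1(F_p)$ is free over $A$ on the point $Q$ with $\log Q=p\,\mathrm{Tr}_{\Q(\zeta_n)/F}(\zeta_n)$, and the trace of $Q$ generates $E_1(\Q_p)$. The local Tate pairing $\langle x,Q\rangle=\mathrm{Tr}(\exp^*x\cdot\log Q)$ defines an $A$-linear map
\[
\lambda:\rH^1(F_p,T)\to A,\qquad \lambda(x)=\sum_{\sigma\in\Delta_n}\langle x,\sigma Q\rangle\,\sigma .
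\]

\begin{lem}\label{lem:erl}
We have $\lambda(z_F)=P_p\,\theta'$ for some $\theta'\in A$ with $\theta'\equiv\theta_n\pmod J$.
\end{lem}
\begin{proof}
The elements $\tau_\ell=a_\ell-\sigma_\ell-\sigma_\ell^{-1}$ and $\tau'_\ell=-\ell^{-1}\sigma_\ell P_\ell$ are congruent modulo $\ell-1$. So
\[
\theta'=\sum_{d\mid n}\theta_d\prod_{\ell\mid n/d}\frac{\tau'_\ell-\tau_\ell}{\#\Delta_\ell}\,\mathrm{Nm}_\ell
\]
lies in $A$ and is congruent to $\theta_n$ modulo $J$. Let $\chi$ be a character of $\Delta_n$ of conductor $m$. The Hecke relations \cite[\S1.3]{MT87} give $\chi(\theta_d)=\chi(\theta_m)\prod_{\ell\mid d/m}\chi(\tau_\ell)$ for $m\mid d$. Hence $\chi(\theta')=\chi(\theta_m)\prod_{\ell\mid n/m}\chi(\tau'_\ell)$.

Put $g_d=\sum_{a\in(\Z/d\Z)^\times}\chi(a)\zeta_d^a$. Theorem~\ref{thm:kato}.(2) and Birch's formula give
\[
\chi(\lambda(z_F))=p\,g_n\,L_{(np)}(E,\chi^{-1},1)/\Omega_E^+,\qquad \chi(\theta_m)=g_m\,L(E,\chi^{-1},1)/\Omega_E^+ .
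\]
Now $g_n=g_m\prod_{\ell\mid n/m}(-\chi(\ell))$, and omitting the Euler factor at $v\nmid m$ multiplies the $L$-value by $\chi(P_v)/v$. Thus $\chi(\lambda(z_F))=\chi(P_p\theta')$ for every $\chi$.
\end{proof}

\subsection{Local conditions}
The map $\lambda$ is induced by a morphism $\RG(\Q_p,T\otimes A)\to A[-1]$, namely cup product with $Q$. Let $D_p$ be its mapping fibre, and $D$ the mapping fibre of the composite $\RG(G_S,T\otimes A)\to A[-1]$. Then $D$ is given by a square matrix $\mathbf M=\binom{\lambda}{M}$ over $A$, and $\det\mathbf M=\lambda(b_n)$. Put $P=\prod_{v\mid Np}P_v$. Theorem~\ref{thm:cramer} and Lemma~\ref{lem:erl} give
\begin{equation}\label{eqn:theta}
P\,\theta'\doteq\xi_n\det\mathbf M\qquad\text{in } A.
\end{equation}
The element $P$ is not a zero divisor, since no Euler factor vanishes at a root of unity.

For $v\in S$ with $v\neq p$, put $D_v=\RG(\Q_v,T\otimes A)$. For all $v\in S$, put $\Phi_v=\rH^2(D_v)$. By \eqref{eqn:h2}, the map $\mathrm{coker}\,\mathbf M\to\bigoplus_{v\in S}\Phi_v$ is surjective.

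\begin{lem}\label{lem:local}
\begin{enumerate}
\item The connecting map $\rH^1(\overline D_v\otimes W)\to\overline\Phi_v$ has kernel $E(\Q_v)\otimes W$.
\item If $v\mid Np$, then $\Phi_v$ surjects onto $A/(P_v)$, and $\#\overline\Phi_v\doteq c_v\overline P_v$.
\end{enumerate}
\end{lem}
\begin{proof}
The group $\rH^1(D_v\otimes W)$ is the annihilator of $E_1(F_v)$ in $\rH^1(F_v,E[p^\infty])$. For $v\neq p$ this holds because $E_1(F_v)$ is pro-$v$. By Tate duality the annihilator of $E(F_v)$ is $E(F_v)\otimes W$, which is divisible and of finite index in $\rH^1(D_v\otimes W)$.

Since $\rH^2(D_v\otimes\Q_p)=0$, the connecting map identifies $\Phi_v$ with the quotient of $\rH^1(D_v\otimes W)$ by its maximal divisible subgroup. So its kernel is $E(F_v)\otimes W$, and $\Phi_v\simeq\mathrm{Hom}(E(F_v)/E_1(F_v),W)$. The same argument applies over $\Q$. This proves (1) and the formula for $\#\overline\Phi_v$, because $\overline P_v=\#\widetilde E_{\mathrm{ns}}(\mathbb F_v)$.

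For $v\mid Np$, it follows that $\Phi_v$ surjects onto $\mathrm{Hom}(\widetilde E_{\mathrm{ns}}(\cO_F/v),W)$. We check that this module is $A/(P_v)$. If $v\neq p$ is multiplicative or $v=p$ is good ordinary, Frobenius acts on $\widetilde E_{\mathrm{ns}}(\overline{\mathbb F}_v)[p^\infty]\simeq W$ by a unit $\alpha$, equal to $a_vv$ or to the unit root. The module is then $A/(\sigma_v^{-1}-\alpha)$, and $P_v\doteq\sigma_v^{-1}-\alpha$. If $v=p$ is additive, the module is $A/(p)$, and $P_p=p$. In the remaining cases the module is zero and $P_v$ is a unit.
\end{proof}

\subsection{Expanding the determinant}
\subsubsection{}
For $\ell\mid n$, \eqref{eqn:h2} gives $\Phi_\ell=A^2/(\Theta_\ell A^2+X_\ell A^2)$, where $\Theta_\ell=\ell^{-1}\sigma_\ell^{-1}\Fr_\ell-1$. We have $\det\Theta_\ell\equiv(1-\sigma_\ell^{-1})^2\pmod{p^k}$, so $\det\Theta_\ell\in(p^k,\fa^2)$. Multiplying on both sides by elements of $\mathrm{GL}_2(\Z_p)$, we arrange that $\overline\Theta_\ell=\mathrm{diag}(\alpha_\ell,\alpha'_\ell)$, where $\alpha_\ell\mid\alpha'_\ell$ are powers of $p$.

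Put $\Phi_0=\bigoplus_{v\mid Np}\Phi_v$. Enlarge $\mathbf M$ by an identity block to a sufficiently large size $m$. Over a local ring, two surjections from $A^m$ to the same module differ by an automorphism of $A^m$. After a change of basis, $A^m\to\Phi_0\oplus\bigoplus_{\ell\mid n}\Phi_\ell$ is therefore the direct sum of a surjection $A^{m-2s}\to\Phi_0$ and the given surjections $A^2\to\Phi_\ell$.

The rows of $\mathbf M$ now form a block $M_0$ of $m-2s$ rows and, for each $\ell\mid n$, a block of two rows
\begin{equation}\label{eqn:rows}
M_\ell=\Theta_\ell U_\ell+X_\ell U^\dagger_\ell .
\end{equation}
Write $u_\ell,u'_\ell$ for the rows of $\overline U_\ell$, and $w_\ell,w'_\ell$ for the rows of $\overline{U^\dagger_\ell}$. Similarly $\overline M_0=\Theta_0U_0$, where $\Theta_0$ is a square matrix over $\Z_p$ whose image is the kernel of $\Z_p^{m-2s}\to\overline\Phi_0$. Let $U$ be the square matrix over $\Z_p$ formed by $U_0$ and all the $u_\ell,u'_\ell$. Then $\overline{\mathbf M}=\Theta U$, where $\Theta=\mathrm{diag}(\Theta_0,(\overline\Theta_\ell)_\ell)$ is injective.

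\subsubsection{}
Let $x\in W^m$ satisfy $\overline{\mathbf M}x=0$, so that $x\in\rH^1(\overline D\otimes W)\subseteq\rH^1(G_S,E[p^\infty])$. The connecting map sends $x$ to the class of $\Theta U\widetilde x$, where $\widetilde x\in\Q_p^m$ is a lift. By Lemma~\ref{lem:local}.(1),
\begin{equation}\label{eqn:U0}
\text{$x$ satisfies the Selmer condition at all $v\mid Np$}\iff U_0x=0 .
\end{equation}
Likewise, $x$ satisfies the Selmer condition at $\ell\mid n$ if and only if $u_\ell x=u'_\ell x=0$. Every class satisfying the Selmer condition at $p$ is killed by $\lambda$, so it lies in $\rH^1(\overline D\otimes W)$. Hence $\Sel=\ker(U\mid W^m)$. In particular, the minors of $U$ of size $m-i$ generate $\Fitt_i(\Sel^\vee)$.

\subsubsection{}
Write $\wedge B$ for the exterior product of the rows of a matrix $B$. The coordinates of $\wedge M_0$ lie in $\Fitt_0(\Phi_0)$, which is contained in $PA$ by Lemma~\ref{lem:local}.(2). So $\wedge M_0=P\omega$, where $\omega$ has coordinates in $A$. The same lemma gives $\det\Theta_0\doteq\Tam\cdot\overline P$, whence $\overline\omega\doteq\Tam\cdot(\wedge U_0)$. Cancelling $P$ in \eqref{eqn:theta}, we get
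\[
\theta'\doteq\xi_n\cdot\omega\wedge\bigwedge_{\ell\mid n}(\wedge M_\ell).
\]
By \eqref{eqn:rows},
\[
\wedge M_\ell\equiv X_\ell\,(\alpha_\ell\,u_\ell\wedge w'_\ell+\alpha'_\ell\,w_\ell\wedge u'_\ell)\pmod{(p^k,\fa^2)} .
\]
Multiplying these congruences shows that $\theta'$ is a scalar multiple of $X_n$ modulo $J$. By Lemma~\ref{lem:erl} the scalar is $\wdel_n$. Thus $\theta'\equiv\wdel_nX_n\pmod J$, and
\begin{equation}\label{eqn:expansion}
\wdel_n\doteq c\cdot(\wedge U_0)\wedge\bigwedge_{\ell\mid n}\bigl(\alpha_\ell\,u_\ell\wedge w'_\ell+\alpha'_\ell\,w_\ell\wedge u'_\ell\bigr)\qquad\text{in }\Z/p^k .
\end{equation}

Each term of the expanded product is a multiple of a determinant containing $m-s$ rows of $U$. It therefore lies in $\Fitt_s(\Sel^\vee)$. Taking $p^k\Z_p=I_n$, or letting $k\to\infty$ when $n=1$, proves Theorem~\ref{thm:formula}.(2). \qed

\section{The structure of Selmer groups: Proof of Theorem \ref{thm:formula}.(3)}\label{sec:structure}
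It remains to find $n$ for which the bound of \S\ref{sec:det} is attained. Fix $k$.

\subsection{Transverse Selmer groups}
Call $n\in\cN_k$ \textbf{cyclic} if $\Fr_\ell\neq1$ on $E[p]$ for every $\ell\mid n$. For a cyclic prime $\ell$ we have $\alpha_\ell=1$ and $p^k\mid\alpha'_\ell$. Restriction to inertia shows that
\[
\rH^1(\Q_\ell,E[p^k])=\rH^1_f\oplus\rH^1_{\mathrm{tr}},\qquad \rH^1_{\mathrm{tr}}=\psi_\ell\cup\rH^0(\Q_\ell,E[p^k]),
\]
where $\rH^1_f$ is the unramified part. Both summands are free of rank one over $\Z/p^k$. Both are isotropic for the Tate pairing, the second because $\psi_\ell\cup\psi_\ell=0$. The pairing is perfect and symmetric, so in suitable bases it is $\langle(a,b),(a',b')\rangle=ab'+a'b$. By local duality, the kernel of $x\mapsto\psi_\ell\cup x$ on $\rH^1$ is $(\rH^1_{\mathrm{tr}})^\perp=\rH^1_{\mathrm{tr}}$.

For cyclic $n$, let $H(n)\subseteq\rH^1(\Q,E[p^k])$ be defined by the conditions $\rH^1_{\mathrm{tr}}$ at $\ell\mid n$ and the Kummer conditions elsewhere. Thus $H(1)=\Sel[p^k]$. Let $H^\ell(n)$ be the group obtained by dropping the condition at $\ell$.

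\begin{prop}\label{prop:exact}
If $n$ is cyclic, then $\wdel_n\doteq c\cdot\#H(n)$ in $\Z/p^k$. For each $\ell\mid n$, the group $H^\ell(n)$ has an element of order $p^k$.
\end{prop}
\begin{proof}
Formula \eqref{eqn:expansion} now reads $\wdel_n\doteq c\det U'$, where $U'$ is formed by $U_0$ and all the $u_\ell,w'_\ell$. Let $x\in W[p^k]^m=(\Z/p^k)^m$. By \eqref{eqn:U0}, the equations $U_0x=0$ and $u_\ell x=0$ for all $\ell\mid n$ say exactly that $x$ is a class in $\rH^1(G_S,E[p^k])$ satisfying the Kummer conditions at $Np$.

Consider the quotient $(\Z/p^k)[X_\ell]/(X_\ell^2)$ of $A$. In it $\sigma_\ell=1$, so the second row of \eqref{eqn:rows} is $X_\ell w'_\ell$. The connecting map of this deformation is $x\mapsto-\psi_\ell\cup x$. Hence $w'_\ell x$ is the localization of $-\psi_\ell\cup x$ in $\rH^2(\Q_\ell,E[p^k])=\Z/p^k$. It vanishes if and only if $x$ is transverse at $\ell$.

So $H(n)$ is the kernel of $U'$ modulo $p^k$, and the Smith normal form gives $\det U'\doteq\#H(n)$ in $\Z/p^k$. The group $H^\ell(n)$ is cut out by only $m-1$ equations, so it contains a copy of $\Z/p^k$.
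\end{proof}

\subsection{Choosing primes}
\begin{lem}\label{lem:cheb}
A non-zero class $x\in\rH^1(\Q,E[p^k])$ has non-zero localization at infinitely many cyclic primes.
\end{lem}
\begin{proof}
Let $L=\Q(E[p^k])$. Since $-1\in\Gal(L/\Q)$, the restriction of $x$ to $G_L$ is non-zero. Its image is Galois stable, so it contains $E[p]$. Let $\tau$ act on $E[p^k]$ as $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The group $(\tau-1)E[p^k]$ is cyclic, so after multiplying $\tau$ by an element of $G_L$ we have $x(\tau)\notin(\tau-1)E[p^k]$. By Chebotarev's theorem, infinitely many primes have Frobenius $\tau$ on the extension of $L$ cut out by $x$. Almost all of them have the required properties.
\end{proof}

\begin{lem}\label{lem:step}
Let $n$ be cyclic, and write $H(n)\simeq\Z/p^e\oplus H'$, where $p^e$ is the exponent of $H(n)$ and $0\leq e\leq k$. There is a cyclic prime $\ell\nmid n$ with the following property.
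\begin{enumerate}
\item If $e=k$, then $H(n\ell)\simeq H'$.
\item If $e<k$, then $H'\simeq\Z/p^e\oplus H''$ and $H(n\ell)\simeq\Z/p^k\oplus H''$ for some $H''$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:cheb}, choose $\ell$ such that localization at $\ell$ is injective on the factor $\Z/p^e$. The image of $H(n)$ in $\rH^1_f$ then has order $p^e$. The kernel is $H_0=H(n)\cap H(n\ell)$, and it is isomorphic to $H'$.

By global duality, the image $\mathcal L$ of $H^\ell(n\ell)$ in $\rH^1_f\oplus\rH^1_{\mathrm{tr}}$ satisfies $\mathcal L=\mathcal L^\perp$. For $(a,b),(a',b')\in\mathcal L$ we have $ab=a'b'=ab'+a'b=0$. One of $a,a'$ divides the other, so $ab'=a'b=0$. Thus $(a,0)\in\mathcal L^\perp=\mathcal L$. It follows that
\[
H^\ell(n\ell)=H(n)+H(n\ell),\qquad H(n\ell)/H_0\simeq\Z/p^{k-e},
\]
the second because $\#\mathcal L=p^k$. This proves (1).

If $e<k$, then Proposition~\ref{prop:exact} shows that $H(n\ell)$ has an element $x$ of order $p^k$. As $p^e$ kills $H_0$, the element $x$ generates $H(n\ell)/H_0$, and $\langle x\rangle\cap H_0$ is cyclic of order $p^e$. A cyclic subgroup of maximal order is a direct summand. So (2) holds with $H''=H_0/(\langle x\rangle\cap H_0)\simeq H(n\ell)/\langle x\rangle$.
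\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}.(3)]
Write $\Sel\simeq W^r\oplus B$ with $B$ finite, and take $k$ such that $p^{k-1}B=0$. Then $H(1)\simeq(\Z/p^k)^r\oplus B$. Applying Lemma~\ref{lem:step}.(1) $r$ times, we find $n$ with $\nu(n)=r$ and $H(n)\simeq B$.

Applying (2) and then (1) adds two primes to $n$. It removes the two largest cyclic factors of $H(n)$ and shows that they have the same order. This includes the case $H(n)=0$. After $j$ such steps, $\nu(n)=r+2j$ and $\#H(n)$ generates $\Fitt_{r+2j}(\Sel^\vee)$. Proposition~\ref{prop:exact} completes the proof.
\end{proof}

\subsection{Proof of Theorems \ref{thm:structure} and \ref{thm:main}}\label{subsec:end}
\subsubsection{}
If $c=0$, then every $\wdel_n$ vanishes by Theorem~\ref{thm:formula}.(2). Suppose that $c\neq0$. Let $r$ be the corank of $\Sel$, and $f_i$ the valuation of $\Fitt_i(\Sel^\vee)$. We have $f_i=\infty$ exactly when $i<r$, and $f_i=0$ for large $i$.

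Theorem~\ref{thm:formula}.(2) gives $\partial^{(i)}\geq\ord_pc+f_i$ for all $i$. Part (3), with $k>\ord_pc+f_r$, gives equality for $i=r,r+2,\dots$. Hence $\ord(\kn)=r$ and $\partial^{(\infty)}=\ord_pc$. Writing the finite part of $\Sel$ as $\bigoplus_j(\Z/p^{e_j})^{\oplus2}$ with $e_1\geq e_2\geq\cdots$, we have $2e_j=f_{r+2j-2}-f_{r+2j}$. The assertions on $E(\Q)$ and $\Sha(E/\Q)$ follow from the descent sequence
\[
0\to E(\Q)\otimes W\to\Sel\to\Sha(E/\Q)[p^\infty]\to0 .
\]
This proves Theorem~\ref{thm:structure}. \qed

\subsubsection{}
Now assume the hypotheses of Theorem~\ref{thm:main}. If the main conjecture holds after inverting $p$, then $\xi$ is a power of $p$ times a unit, so $\xi(0)\neq0$.

If the analytic rank is at most one, then $z_\Q$ is non-zero in $\rH^1(\Q,T)\otimes\Q_p$. In rank zero this is Theorem~\ref{thm:kato}.(2). In rank one it follows from \cite[Thm.~A]{BDV22}: for odd semi-stable $p$, the logarithm of the localization of $z_\Q$ at $p$ is a non-zero multiple of the square of the logarithm of a rational point of infinite order. Specializing $\Pi z_1=\xi b_1$ at $X=0$ again gives $\xi(0)\neq0$. So $c\neq0$ in every case, which proves (2).

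For (1), take $k>\ord_p(c\overline P_p)+f_r$ large, and take $n$ as in Theorem~\ref{thm:formula}.(3) with $i=r$. Then $\overline P_p\wdel_n\not\equiv0\pmod{p^k}$. In $A/p^k$ we have $X_\ell\mathcal D_\ell\doteq\mathrm{Nm}_\ell$, so $\mathcal D_nJ=0$. Lemma~\ref{lem:erl} and the congruence $\theta'\equiv\wdel_nX_n\pmod J$ give
\[
\lambda(\mathcal D_nz_{F_n})=\mathcal D_nP_p\,\theta'\doteq\overline P_p\,\wdel_n\prod_{\ell\mid n}\mathrm{Nm}_\ell\neq0\qquad\text{in }A/p^k .
\]
The class $\mathcal D_nz_{F_n}$ is the corestriction of $\mathcal D_nz_{\Q(\zeta_n)}$. So the latter is non-zero modulo $p^k$, and $\kappa_n\neq0$. This proves Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{BDV22}

\bibitem[Ang]{Ang} A.~Angurel, \emph{Kolyvagin systems of rank 0 and the structure of the Selmer group of elliptic curves over abelian extensions}, arXiv:2504.20759.

\bibitem[BB]{BB} D.~Bullach and D.~Burns, \emph{On Euler systems and Nekov\'a\v{r}--Selmer complexes}, arXiv:2509.13894.

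\bibitem[BCGS]{BCGS} A.~A. Burungale, F.~Castella, G.~Grossi, and C.~Skinner, \emph{Non-vanishing of Kolyvagin systems and Iwasawa theory}, arXiv:2312.09301.

\bibitem[BDV22]{BDV22} M.~Bertolini, H.~Darmon, and R.~Venerucci, \emph{Heegner points and Beilinson--Kato elements: a conjecture of Perrin-Riou}, Adv. Math. \textbf{398} (2022), 108172.

\bibitem[BH]{BH} D.~Bullach and M.~H.~L. Honnor, \emph{On the refined `Birch--Swinnerton-Dyer type' conjectures of Mazur and Tate}, arXiv:2511.07203.

\bibitem[BS21]{BS21} D.~Burns and T.~Sano, \emph{On the theory of higher rank Euler, Kolyvagin and Stark systems}, Int. Math. Res. Not. IMRN (2021); arXiv:1612.06187.

\bibitem[CS]{CS} F.~Castella and T.~Sano, \emph{On refined nonvanishing conjectures by Kurihara and Kolyvagin}, arXiv:2601.14504.

\bibitem[FK06]{FK06} T.~Fukaya and K.~Kato, \emph{A formulation of conjectures on $p$-adic zeta functions in noncommutative Iwasawa theory}, Amer. Math. Soc. Transl. Ser. 2, vol. 219, 2006, pp.~1--85.

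\bibitem[Gra23]{Gra23} G.~Gras, \emph{The Chevalley--Herbrand formula and the real abelian Main Conjecture}, J. Number Theory \textbf{248} (2023), 78--119.

\bibitem[How06]{How06} B.~Howard, \emph{Bipartite Euler systems}, J. Reine Angew. Math. \textbf{597} (2006), 1--25.

\bibitem[Ima75]{Ima75} H.~Imai, \emph{A remark on the rational points of abelian varieties with values in cyclotomic $\Z_p$-extensions}, Proc. Japan Acad. \textbf{51} (1975), 12--16.

\bibitem[Kat04]{Kat04} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004), 117--290.

\bibitem[Kat21]{Kat21} T.~Kataoka, \emph{Equivariant Iwasawa theory for elliptic curves}, Math. Z. \textbf{298} (2021), 1653--1725.

\bibitem[Kim22]{Kim} C.-H. Kim, \emph{The structure of Selmer groups and the Iwasawa main conjecture for elliptic curves}, arXiv:2203.12159.

\bibitem[Kim25]{Kim25} C.-H. Kim, \emph{The refined Tamagawa number conjectures for $\mathrm{GL}_2$}, with an appendix joint with R.~Pollack, arXiv:2505.09121.

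\bibitem[KN20]{KN20} C.-H. Kim and K.~Nakamura, \emph{Remarks on Kato's Euler systems for elliptic curves with additive reduction}, J. Number Theory \textbf{210} (2020), 249--279.

\bibitem[KS]{KS} M.~Kurihara and R.~Sakamoto, \emph{Kolyvagin systems of rank 0 and Selmer groups for self-dual Galois representations}, arXiv:2612.45776.

\bibitem[Kur14]{Kur14} M.~Kurihara, \emph{Refined Iwasawa theory for $p$-adic representations and the structure of Selmer groups}, M\"unster J. Math. \textbf{7} (2014), 149--223.

\bibitem[Maz78]{Maz78} B.~Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. \textbf{44} (1978), 129--162.

\bibitem[Mil06]{Mil06} J.~S. Milne, \emph{Arithmetic Duality Theorems}, 2nd ed., BookSurge, 2006.

\bibitem[MR04]{MR04} B.~Mazur and K.~Rubin, \emph{Kolyvagin Systems}, Mem. Amer. Math. Soc. \textbf{168} (2004), no.~799.

\bibitem[MT87]{MT87} B.~Mazur and J.~Tate, \emph{Refined conjectures of the ``Birch and Swinnerton-Dyer type''}, Duke Math. J. \textbf{54} (1987), 711--750.

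\bibitem[Nek93]{Nek93} J.~Nekov\'a\v{r}, \emph{On $p$-adic height pairings}, S\'eminaire de Th\'eorie des Nombres, Paris, 1990--91, Progr. Math., vol. 108, Birkh\"auser, 1993, pp.~127--202.

\bibitem[Nek06]{Nek06} J.~Nekov\'a\v{r}, \emph{Selmer Complexes}, Ast\'erisque \textbf{310} (2006).

\bibitem[Roh84]{Roh84} D.~Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic towers}, Invent. Math. \textbf{75} (1984), 409--423.

\bibitem[Roh88]{Roh88} D.~Rohrlich, \emph{$L$-functions and division towers}, Math. Ann. \textbf{281} (1988), 611--632.

\bibitem[Rub00]{Rub00} K.~Rubin, \emph{Euler Systems}, Ann. of Math. Stud., vol. 147, Princeton University Press, 2000.

\bibitem[Ser68]{Ser68} J.-P. Serre, \emph{Abelian $\ell$-adic Representations and Elliptic Curves}, Benjamin, 1968.

\bibitem[SK]{SK} R.~Sakamoto and M.~Kurihara, \emph{Rigidity of Euler systems}, arXiv:2612.45767.

\bibitem[TW95]{TW95} R.~Taylor and A.~Wiles, \emph{Ring-theoretic properties of certain Hecke algebras}, Ann. of Math. \textbf{141} (1995), 553--572.

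\end{thebibliography}
\end{document}
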